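\documentclass[12pt,oneside,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Contact process conditioned on extinction]{Quasi-stationary distributions of the supercritical contact process conditioned on extinction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the supercritical contact process on $\mathbb{Z}$, conditioned to die out and taken modulo translations, has a continuum of quasi-stationary distributions, and we determine the set of their absorption rates. Thus, unlike a branching process, it does not behave as a subcritical process when conditioned on extinction.
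\end{abstract}
\maketitle

\section{Introduction}

In the contact process on $\Z$, each site of the infected set $\xi_t$ recovers at rate $1$ and transmits the infection to each neighbor at rate $\lambda$. There is a value $\lambda_c\in(0,\infty)$ such that a finite infection can last forever if and only if $\lambda>\lambda_c$. We refer to~\cite{Liggett} for the general theory.

Here we take $\lambda>\lambda_c$ and study the infections that nevertheless fail. Conditioning on the extinction time $\tau$ being finite gives a new Markov process, which is absorbed almost surely. A \emph{quasi-stationary distribution} (QSD) of such a process is an initial law that remains, for every $t$, the law at time $t$ given that $\tau>t$. Under a QSD the time $\tau$ is exponential, and its parameter is called the \emph{absorption rate}. As usual in this subject, configurations that differ by a translation are identified.

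Below $\lambda_c$ the conditioning has no effect, and the picture is complete. A QSD was constructed in~\cite{FKM} for discrete time and in~\cite{SS,AEGR} for continuous time, and it was proved in~\cite{AGR} that there is no other.

Less is known above $\lambda_c$. The probability that $t<\tau<\infty$ decays exponentially~\cite{DG}, at a rate that we denote by $\gamma$. For oriented percolation this rate is studied in~\cite{DST}, and for planar Bernoulli percolation long finite clusters are described precisely in~\cite{CIL}. These works concern clusters grown from one point. We are not aware of any result on the QSDs of the conditioned process, or even on their existence.

Branching processes suggest an answer. A supercritical Galton--Watson process conditioned on extinction is a subcritical one, so one might expect the conditioned contact process to have a unique QSD. One might at least expect a unique QSD of finite mean, as happens for subcritical Galton--Watson processes under the usual moment condition~\cite{SVJ}.

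We show that both guesses are wrong. For every $\lambda>\lambda_c$, the absorption rates of the QSDs fill the interval $(0,\gamma]$, and each rate is attained by a QSD under which the diameter has an exponential moment (Theorem~\ref{thm:main}). As $\lambda$ crosses $\lambda_c$, the number of QSDs therefore goes from one to zero to a continuum (Corollary~\ref{cor:three}).

A full interval of rates is familiar from birth-and-death chains~\cite{vD}, whose distant states take a long time to be absorbed. That property is also the hypothesis of the existence theorem in~\cite{FKMP}. It fails here, since two infected sites recover quickly however far apart they are. We prove an averaged substitute for processes started from an interval (Theorem~\ref{thm:slow}). Its main ingredient is that the edge of the infection can retreat at a finite speed for almost the same price as the sudden opening of a gap.

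We do not prove that there is only one QSD for each rate, and our arguments do not apply in higher dimensions.

Section~\ref{sec:tools} introduces the conditioned process and the tools that we need. Section~\ref{sec:main} contains the statements and their proofs.

\section{Preliminaries and tools}\label{sec:tools}

\subsection{Graphical representation}

Let $\omega$ consist of independent Poisson processes on the time axis $\mathbb{R}$: \emph{recovery marks} at rate $1$ for each site, and \emph{arrows} at rate $\lambda$ for each ordered pair of neighbors. We call both kinds \emph{marks}. A \emph{path} is a right-continuous map $s\mapsto\pi_s$ from a compact time interval to $\Z$ with finitely many jumps, all of size one. It is \emph{open} if it jumps only along arrows and meets no recovery mark. The set $\xi^A_t$ consists of the endpoints of the open paths on $[0,t]$ that start in $A$. We write $\PP^A$ for the law of this process, and $h(A)=\PP^A(\tau<\infty)$.

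Let $\nu_t$ be the law of $\xi^\Z_t$. It decreases stochastically to the upper invariant measure $\nu_\infty$. Put
\[
H=\{x\in\Z:x\le0\},\qquad r_t=\max\xi^H_t .
\]
Intervals of sites are always understood as subsets of $\Z$. The letters $c,C$ denote positive constants that may change from line to line.

We use the following facts from~\cite[Part~I]{Liggett}. The law of $\omega$ is preserved when time and arrows are reversed (duality), so $h(A)=\nu_\infty(\eta:\eta\cap A=\emptyset)$ for finite $A$. Events stating the absence of certain open paths are positively correlated (Harris' inequality). Except in Corollary~\ref{cor:three} we assume that $\lambda>\lambda_c$. Then $\rho:=\nu_\infty(\eta:0\in\eta)>0$ and, by Theorems~2.27 and~2.30 there,
\begin{gather}
\PP(0\in\xi_t^{\{0\}})\to\rho^2\quad\text{as }t\to\infty,\label{eq:cc}\\
\PP^{\{0\}}(t<\tau<\infty)\le Ce^{-ct},\qquad h(A)\le e^{-c|A|}.\label{eq:exp}
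\end{gather}

\subsection{The conditioned process}

Let $\cS$ be the set of finite non-empty subsets of $\Z$ modulo translations, and let $o\in\cS$ be the class of singletons. The \emph{width} of $A$ is $W(A)=\max A-\min A+1$, with $W(\emptyset)=0$. Only finitely many elements of $\cS$ have a given width.

The contact process induces an irreducible sub-Markovian transition function $P_t$ on $\cS$. Under $\bar\PP^A=\PP^A(\,\cdot\mid\tau<\infty)$ it is replaced by
\[
\bar P_t(A,B)=P_t(A,B)\,h(B)/h(A).
\]
A QSD with absorption rate $\alpha$ is a probability $\mu$ on $\cS$ such that $\mu\bar P_t=e^{-\alpha t}\mu$ for all $t\ge0$.

Since $P_t(o,o)$ is supermultiplicative, the limit
\[
\gamma=-\lim_{t\to\infty}\tfrac1t\log P_t(o,o)
\]
exists and is finite, and $P_t(o,o)\le e^{-\gamma t}$. Extinction occurs only from singletons, at rate $1$, so
\begin{equation}\label{eq:density}
\PP^A(\tau\in\mathrm{d}t)=P_t(A,o)\,\mathrm{d}t .
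\end{equation}
Hence $\gamma$ is the rate mentioned in the introduction, and $\gamma>0$ by~\eqref{eq:exp}. From $P_1(o,A)P_t(A,o)\le P_{t+1}(o,o)$ we also get
\begin{equation}\label{eq:finite}
\bar\E^A e^{\alpha\tau}<\infty\qquad\text{for all }A\in\cS\text{ and }\alpha<\gamma .
\end{equation}

\subsection{Extremal paths}

Conditioning on an extremal path is a classical device of planar percolation, used for the contact process in~\cite{AEGR} among others. We need the following form of it.

Fix $m,t\ge0$ and an interval $I$ that is bounded above. Let $\cP$ be the set of open paths $\pi$ on $[-m,t]$ with $\pi_0\in I$. Two open paths cannot exchange their order without meeting, so $\cP$ is closed under pointwise maxima and minima. Almost surely, only finitely many paths in $\cP$ ever get to the right of a given site. So if $\cP\ne\emptyset$, it has a largest element $\Gamma^+$. We let $\Gamma^-$ be either the constant $-\infty$ or, for bounded $I$, the smallest element of $\cP$. Both choices will be used. If $\cP=\emptyset$, we give $\Gamma^\pm$ a cemetery value.

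\begin{lemma}\label{lem:fresh}
On an enlarged probability space there is a copy $\omega'$ of $\omega$, independent of $(\Gamma^-,\Gamma^+)$, with the following property. If $\cP\ne\emptyset$ and $\pi$ is an $\omega'$-open path on $[-m,t]$, then $\Gamma^-\vee(\pi\wedge\Gamma^+)$ is $\omega$-open.
\end{lemma}

\begin{proof}
Let $g^-\le g^+$ be possible values of $\Gamma^-,\Gamma^+$. Call a mark at time $s\in[-m,t]$ \emph{inner} if it is a recovery mark strictly between $g^-_s$ and $g^+_s$, or an arrow, not used by $g^\pm$, with both ends in $[g^-_s,g^+_s]$.

Whether $g^\pm$ are open does not depend on the inner marks. Suppose that they are. If some $\pi\in\cP$ goes to the right of $g^+$, then so does $\pi\vee g^+\in\cP$, and the openness of this path involves no inner mark. The same holds on the left. Therefore the event $\{\Gamma^\pm=g^\pm\}$ does not depend on the inner marks. We sum over the starting sites and the lists of arrows of $g^\pm$ by the multivariate Mecke equation~\cite[Theorem~4.4]{LP}. This shows that, given $\Gamma^\pm$, the inner marks form a Poisson process with the original intensity.

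Let $\omega'$ consist of the inner marks of $\omega$ and the non-inner marks of an independent copy. If $\cP=\emptyset$, no mark is inner. Given $\Gamma^\pm$, the law of $\omega'$ is that of $\omega$. Finally, the path $\Gamma^-\vee(\pi\wedge\Gamma^+)$ is made of pieces of $\Gamma^\pm$ and of pieces of $\pi$ that involve only inner marks.
\end{proof}

Take $m=0$, and let $\eta$ be the set of endpoints of all $\omega'$-open paths on $[0,t]$. The modified paths start in $I$ in each of the two cases below. For bounded $I$ we obtain
\begin{equation}\label{eq:dom2}
\xi^I_t\supseteq\eta\cap[\min\xi^I_t,\max\xi^I_t]\qquad\text{on }\{\xi^I_t\neq\emptyset\},
\end{equation}
and for $I=H$ we obtain
\begin{equation}\label{eq:dom1}
\xi^H_t\supseteq\eta\cap(-\infty,r_t].
\end{equation}
In both cases $\eta$ has law $\nu_t$ conditionally on the interval on the right-hand side.

\subsection{The price of a gap}

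For $m,n\in[0,\infty]$, let $\eta$ and $\eta'$ be independent with laws $\nu_m$ and $\nu_n$, and define
\[
q_k(m,n)=\PP(\eta\cap\eta'\cap[1,k]=\emptyset),\qquad q_k=q_k(\infty,\infty).
\]
These numbers equal $1$ for $k\le0$. They are symmetric in $(m,n)$ and increase to $q_k$ as $m,n\to\infty$. By duality, $q_k(m,n)$ is the probability that the process started from $\eta\cap[1,k]$ dies out by time $n$. For finite $m,n$, it is also the probability that no open path on $[-m,n]$ is in $[1,k]$ at time $0$.

Harris' inequality gives $q_{j+k}\ge q_jq_k$. So the limit $\kappa=-\lim_k\frac1k\log q_k$ exists and is finite, and
\begin{equation}\label{eq:kappa}
q_k\le e^{-\kappa k}\qquad\text{for }k\ge1.
\end{equation}
To see that $\kappa>0$, take $c$ from~\eqref{eq:exp} and let $S$ contain each site of $[1,k]$ independently with probability $p=1-e^{-c}$. With $\eta$ of law $\nu_\infty$ and independent of $S$,
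\begin{align*}
q_k=\E h(\eta\cap[1,k])\le\E e^{-c|\eta\cap[1,k]|}&=\PP(\eta\cap S=\emptyset)\\
&=\E h(S)\le\E e^{-c|S|}=(1-p^2)^k .
\end{align*}

\section{A continuum of quasi-stationary distributions}\label{sec:main}

Our main result reads as follows.

\begin{theorem}\label{thm:main}
Let $\lambda>\lambda_c$. The contact process on $\Z$ modulo translations, conditioned on extinction, has a QSD with absorption rate $\alpha$ if and only if $0<\alpha\le\gamma$. For each such $\alpha$, the QSD can be chosen so that $W$ has an exponential moment.
\end{theorem}

\begin{corollary}\label{cor:three}
The conditioned process has exactly one QSD if $0<\lambda<\lambda_c$, none if $\lambda=\lambda_c$, and a continuum if $\lambda>\lambda_c$.
\end{corollary}

\begin{proof}
For $\lambda\le\lambda_c$ extinction is certain~\cite{BG}. The first case is thus the uniqueness theorem of~\cite{AGR}, and the third is Theorem~\ref{thm:main}. At $\lambda_c$ we have $\E|\xi^{\{0\}}_t|\ge1$ for all $t$. Otherwise, continuity in $\lambda$ and submultiplicativity in $t$ would give extinction for some $\lambda>\lambda_c$. Since $\E|\xi^{\{0\}}_t|^2\le C(1+t)^2$, we get $\PP^A(\tau>t)\ge c(1+t)^{-2}$ for all $A\in\cS$. So $\tau$ is not exponential under any initial law.
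\end{proof}

We shall construct the QSDs as limits of normalized Green functions, as in~\cite{Harris}, and the whole difficulty is tightness. As in~\cite{FKMP}, we deduce it from a bound on the absorption time. The next theorem converts such a bound into a bound on the width.

\begin{theorem}\label{thm:slow}
For every $\beta>0$ there are $c,\delta>0$ such that
\[
\bar\E^I\big[e^{\beta(\tau-t)}\,;\,W(\xi_t)=w\big]\ \ge\ c\,e^{\delta w}\ \bar\PP^I\big(W(\xi_t)=w\big)
\]
for all bounded intervals $I$, all $t\ge0$ and all $w\ge1$.
\end{theorem}

\begin{remark}
The interval cannot be replaced by an arbitrary finite set. For $A=\{1,w\}$ we have $\bar\PP^A(\tau>t)\le2h(o)^{-2}\,\PP^{\{0\}}(t<\tau<\infty)$. So the inequality would fail at $t=0$ for $\beta<\gamma$ and large $w$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\mu$ be a QSD with rate $\alpha$. Absorption is certain, so $\alpha>0$. By irreducibility $\mu(o)>0$, and $\mu(o)P_t(o,o)\le e^{-\alpha t}\mu(o)$ gives $\alpha\le\gamma$.

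Conversely, fix $\alpha\in(0,\gamma]$. Let $\beta=\alpha/4$ and choose $\alpha_n\in[\alpha/2,\alpha)$ with $\alpha_n\to\alpha$. With $I_n=[1,n]$, define
\[
\mu_n=\frac1{N_n}\int_0^\infty e^{\alpha_nt}\bar P_t(I_n,\cdot)\,\mathrm{d}t,
\qquad
N_n=\int_0^\infty e^{\alpha_nt}\,\bar\PP^{I_n}(\tau>t)\,\mathrm{d}t .
\]
By~\eqref{eq:finite}, $N_n<\infty$, so $\mu_n$ is a probability on $\cS$. Theorem~\ref{thm:slow} at $t=0$ gives
\[
N_n\ge\beta^{-1}\big(\bar\E^{I_n}e^{\beta\tau}-1\big)\to\infty .
\]
For $s\ge0$ we have
\begin{equation}\label{eq:almost}
\mu_n-e^{\alpha_ns}\mu_n\bar P_s=\frac1{N_n}\int_0^se^{\alpha_nt}\bar P_t(I_n,\cdot)\,\mathrm{d}t .
\end{equation}
This is a non-negative measure whose mass tends to $0$. In particular $\bar\PP^{\mu_n}(\tau>s)\le e^{-\alpha_ns}$. Summing the inequality of Theorem~\ref{thm:slow} over $w$ and integrating in $t$, we find
\[
c\sum_{A\in\cS}e^{\delta W(A)}\mu_n(A)\le\bar\E^{\mu_n}e^{\beta\tau}\le\frac{\alpha_n}{\alpha_n-\beta}\le2 .
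\]
So $(\mu_n)$ is tight on the countable set $\cS$, and a subsequence converges in total variation to a probability $\mu$. By~\eqref{eq:almost}, $\mu\bar P_s=e^{-\alpha s}\mu$ for all $s$. By Fatou's lemma, $e^{\delta W}$ is $\mu$-integrable.
\end{proof}

The rest of the paper is devoted to Theorem~\ref{thm:slow}. It rests on a comparison between the retreat of the edge and the price $\kappa$ of a gap.

\begin{lemma}\label{lem:retreat}
For every $a>0$ there are $T>0$ and $k\ge1$ such that
\[
\PP(r_T\le-k)>e^{-\kappa k-aT}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:slow}]
Put $\varphi(A)=\E^A[e^{\beta\tau};\tau<\infty]$. By the Markov property, it suffices to show that
\begin{equation}\label{eq:goal}
\E^I[\varphi(\xi_t)\mid F]\ge ce^{\delta w}\,\E^I[h(\xi_t)\mid F]
\end{equation}
for every event $F=\{\min\xi_t=x,\ \max\xi_t=y\}$ of positive probability, where $w=y-x+1$. As $h$ is decreasing, \eqref{eq:dom2} and~\eqref{eq:kappa} give
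\[
\E^I[h(\xi_t)\mid F]\le q_w(t,\infty)\le e^{-\kappa w}.
\]
Also by~\eqref{eq:dom2}, the midpoint $z=\lfloor(x+y)/2\rfloor$ belongs to $\xi_t$ with conditional probability at least $\rho$. So~\eqref{eq:goal} will follow from
\begin{equation}\label{eq:tent}
\varphi(A)\ge ce^{-(\kappa-\delta)w}\qquad\text{whenever }z\in A\subseteq[x,y].
\end{equation}
To prove this, we make both edges retreat towards $z$ while the infection survives near $z$.

Let $a=\beta/3$, take $T$ and $k$ from Lemma~\ref{lem:retreat}, and choose $\delta\in(0,\kappa)$ with $\PP(r_T\le-k)>e^{-(\kappa-\delta)k-aT}$. For $M>k$, let $E$ be the event that no open path inside $[-M,M]\times[0,T]$ goes from the first of the sets
\[
\big([-M,0]\times\{0\}\big)\cup\big(\{-M\}\times[0,T]\big),
\qquad
\big((-k,M]\times\{T\}\big)\cup\big(\{M\}\times[0,T]\big)
\]
to the second. Then $E$ implies $r_T\le-k$. If $r_T\le-k$ and $E$ fails, some open path crosses $[-M,-k]$ or $[0,M]$ during $[0,T]$. The probability of this tends to $0$ as $M\to\infty$. We can thus fix $M$ with
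\[
\PP(E)\ge e^{-(\kappa-\delta)k-aT}.
\]

By~\eqref{eq:cc}, there are $s,L>0$ such that, with probability at least $e^{-as}$, an open path inside $[-L,L]$ joins $(0,0)$ to $(0,s)$. By concatenation, the infection of the origin survives inside $[-L,L]$ until time $u$ with probability at least $e^{-a(u+s)}$.

Let $n$ be the largest non-negative integer with $nk\le w/2-M-L-2$, or $n=0$ if there is none. Consider the following events:
\begin{itemize}
\item the translates of $E$ by $(y-jk,jT)$, for $0\le j<n$;
\item the translates of the mirror image of $E$ by $(x+jk,jT)$, for $0\le j<n$;
\item the infection of $z$ survives inside $[z-L,z+L]$ until time $nT$.
\end{itemize}
They depend on disjoint regions, so they are independent. When they all occur, $\xi^A_{nT}$ is a non-empty subset of $[x+nk,y-nk]$. This interval has at most $2(M+L+k+2)$ sites, so the process then dies out with probability bounded below. Hence
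\[
\varphi(A)\ge c\,e^{\beta nT}\,e^{-anT}\,e^{-2n(\kappa-\delta)k-2anT}=c\,e^{-2nk(\kappa-\delta)}.
\]
Since $2nk\le w$, this proves~\eqref{eq:tent}.
\end{proof}

It remains to prove Lemma~\ref{lem:retreat}. We show that, if it failed, then $q_k$ would decay at a rate larger than $\kappa$. The argument is a finite-size criterion in the spirit of Simon and Lieb~\cite{Simon,Lieb}, with Lemma~\ref{lem:fresh} supplying the correlation inequalities.

For $\theta>0$ and an integer-valued random variable $Y$ we have
\begin{equation}\label{eq:laplace}
\E e^{-\theta Y}=(1-e^{-\theta})\sum_{x\in\Z}e^{-\theta x}\,\PP(Y\le x).
\end{equation}
Let $J_{m,n}=\max(\eta\cap\eta'\cap H)$, with $\eta,\eta'$ independent of laws $\nu_m,\nu_n$. Then $\PP(J_{m,n}\le-k)=q_k(m,n)$. We define, allowing infinite values,
\begin{gather*}
Z_t(\theta)=\E e^{-\theta r_t},\\
X_{m,n}(\theta)=\E e^{-\theta J_{m,n}}=(1-e^{-\theta})\sum_{k\in\Z}e^{\theta k}q_k(m,n),
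\end{gather*}
and $X_t=X_{t,t}$. Note that $X_{m,n}$ is symmetric and non-decreasing in $m$ and $n$.

\begin{lemma}\label{lem:ineq}
For every $\theta>0$,
\begin{align}
Z_sZ_t\le Z_{s+t}&\le X_{s,t}\,Z_sZ_t&&\text{for }s,t\ge0,\label{eq:mult}\\
X_t&\le X_s+2e^\theta X_t^2\int_s^tZ_u^2\,\mathrm{d}u&&\text{for }0\le s<t,\label{eq:ricc}\\
Z_{2t}&\ge X_t\,\big(e^{-\theta y}\,\PP(r_t\le y)\big)^2&&\text{for }t>0,\ y\in\Z.\label{eq:apriori}
\end{align}
\end{lemma}

\begin{proof}
Let $R_{m,n}=\max\xi_n^{\eta\cap H}$, where $\eta$ has law $\nu_m$ and is independent of $\omega$. We use duality and the reflection $v\mapsto x+1-v$, and then~\eqref{eq:dom1}, to get
\begin{align*}
\PP(R_{m,n}\le x)&=\PP\big(\eta\cap\xi^H_n\cap(x,\infty)=\emptyset\big)\\
&\le\PP\big(\eta\cap\eta'\cap(x,r_n]=\emptyset\big)=\PP(r_n+J_{m,n}\le x),
\end{align*}
with $\eta'$ of law $\nu_n$, and with $\eta$, $\eta'$ and $J_{m,n}$ independent of $r_n$. Therefore
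\begin{equation}\label{eq:R}
\E e^{-\theta R_{m,n}}\le X_{m,n}Z_n .
\end{equation}

The first inequality in~\eqref{eq:mult} holds because $\xi^H_s\subseteq(-\infty,r_s]$. By~\eqref{eq:dom1}, given $r_s$, the increment $r_{s+t}-r_s$ stochastically dominates $R_{s,t}$. Together with~\eqref{eq:R}, this gives the second.

We turn to~\eqref{eq:ricc}. For $k\ge1$, let $\cP$ be the set of open paths on $[-m,u]$ that are in $[1,k]$ at time $0$. Let $D_u$ be the event that $\cP\neq\emptyset$ and all its paths end at the same site. By~\eqref{eq:density},
\[
q_k(m,t)-q_k(m,s)=\int_s^t\PP(D_u)\,\mathrm{d}u .
\]
Apply Lemma~\ref{lem:fresh} with $\Gamma^-=-\infty$. Let $\ell$ be the smallest endpoint of an $\omega'$-open path $\pi$ on $[-m,u]$ with $\pi_0\ge1$. For such a path $\pi\wedge\Gamma^+\in\cP$, so $D_u$ implies $\ell\ge\Gamma^+_u$. The variable $\ell$ is independent of $\Gamma^+$ and has the law of $1-R_{m,u}$. When $\cP\ne\emptyset$, the site $\Gamma^+_u$ is the largest endpoint of an $\omega$-open path $\pi$ on $[-m,u]$ with $\pi_0\le k$, because $\pi\vee\Gamma^+\in\cP$. That largest endpoint has the law of $k+R_{m,u}$. Thus
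\[
\PP(D_u)\le\PP(R_{m,u}+R'_{m,u}\le1-k),
\]
where $R'_{m,u}$ is an independent copy. Summing over $k$ with~\eqref{eq:laplace} and using~\eqref{eq:R},
\[
X_{m,t}\le X_{m,s}+e^\theta\int_s^tX_{m,u}^2Z_u^2\,\mathrm{d}u .
\]
We apply this with $m=t$ and with $m=s$. Since $X_{t,s}=X_{s,t}$, we obtain~\eqref{eq:ricc}.

Finally, $r_{2t}\le2y-k$ if the following three events occur:
\begin{itemize}
\item $r_t\le y$;
\item no open path on $[t,2t]$ goes from $(-\infty,y-k]$ to $(2y-k,\infty)$;
\item no open path on $[0,2t]$ is in $(y-k,y]$ at time $t$.
\end{itemize}
By Harris' inequality, $\PP(r_{2t}\le2y-k)\ge\PP(r_t\le y)^2\,q_k(t,t)$ for all $k\in\Z$. Inserting this in~\eqref{eq:laplace} gives~\eqref{eq:apriori}.
\end{proof}

\begin{lemma}\label{lem:cont}
The map $(t,\theta)\mapsto X_t(\theta)$ is continuous from $(0,\infty)^2$ to $[1,\infty]$. Moreover, $Z_u(\theta)\le e^{8\lambda t}X_t(\theta)$ for $0\le u\le t$.
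\end{lemma}

\begin{proof}
Let $q^\circ_k(t)$ be the probability that no open path on $[-t,t]$ stays inside $[1,k]$. Independently of this event, with probability $e^{-8\lambda t}$ no arrow enters or leaves $[1,k]$ during $[-t,t]$. Hence
\[
q_k(t,t)\le q^\circ_k(t)\le e^{8\lambda t}q_k(t,t).
\]
By independence of disjoint intervals, $q^\circ_{j+k}(t)\le q^\circ_j(t)\,q^\circ_k(t)$. Both $q_k(t,t)$ and $q^\circ_k(t)$ are continuous in $t$.

If $X_t(\theta)<\infty$, then $e^{\theta k}q^\circ_k(t)<1$ for some $k\ge1$. This persists on a compact neighborhood of $(t,\theta)$, where submultiplicativity makes the series defining $X$ converge uniformly. If $X_t(\theta)=\infty$, continuity at $(t,\theta)$ follows from Fatou's lemma.

If $r_u\le-k$, then no open path on $[0,2t]$ stays inside $(-k,0]$. So $\PP(r_u\le-k)\le e^{8\lambda t}q_k(t,t)$ for all $k\in\Z$, and~\eqref{eq:laplace} gives the second claim.
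\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:retreat}]
Suppose that, for some $a>0$,
\begin{equation}\label{eq:contra}
\PP(r_t\le-k)\le e^{-\kappa k-at}\qquad\text{for all }t>0\text{ and }k\ge1 .
\end{equation}

We first show that there is $b>0$ with
\begin{equation}\label{eq:decay}
Z_t(\kappa)\le e^{-bt}\qquad\text{for all }t\ge0 .
\end{equation}
There is $K>0$ such that $\PP(r_1\le-j)\ge e^{-Kj}$ for $j\ge1$. Indeed, it is enough that during $[0,1]$ every site of $(-j,0]$ has a recovery mark and no arrow starts from $[-j,0]$. For integers $x\ge0$,
\[
\PP(r_t\le x)\,\PP(r_1\le-x-1)\le\PP(r_{t+1}\le-1)\le e^{-at},
\]
and so $\PP(r_t\le at/(2K))\le e^{K-at/2}$. For $\kappa/2\le\theta<\kappa$, it follows that
\[
Z_t(\theta)\le\sum_{k\ge1}e^{(\theta-\kappa)k-at}+e^{K-at/2}+e^{-\kappa at/(4K)}\le C_\theta\,e^{-bt},
\]
where $b>0$ does not depend on $\theta$. As $Z_t^n\le Z_{nt}$ by~\eqref{eq:mult}, the constant $C_\theta$ can be replaced by $1$. Letting $\theta\uparrow\kappa$ gives~\eqref{eq:decay}.

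Next we show that $X_T(\kappa)\le e^{bT/4}$ for arbitrarily large $T$. Let $\psi=\sup_{t>0}\frac1t\log Z_t(\kappa)$, which is finite by~\eqref{eq:decay}. Choose $s>0$ and an integer $N$ such that
\[
\E\big[e^{-\kappa r_s};|r_s|\le N\big]\ge e^{(\psi-b/10)s}.
\]
Let $T=ns$, and let $S_n$ be the sum of $n$ independent copies of $r_s$. Then $S_n$ stochastically dominates $r_T$, and $\E[e^{-\kappa S_n};|S_n|\le nN]\ge e^{(\psi-b/10)T}$. So some $y\in\Z$ satisfies
\[
e^{-\kappa y}\,\PP(r_T\le y)\ge e^{-\kappa y}\,\PP(S_n=y)\ge\frac{e^{(\psi-b/10)T}}{2nN+1}.
\]
Since $Z_{2T}(\kappa)\le e^{2\psi T}$, inequality~\eqref{eq:apriori} gives $X_T(\kappa)\le(2nN+1)^2e^{bT/5}$. This is at most $e^{bT/4}$ for large $n$.

We can therefore fix $T$ such that $B:=X_T(\kappa)$ satisfies
\begin{equation}\label{eq:choice}
8B\le e^{bT/2}\qquad\text{and}\qquad128\,e^{\kappa+1}B\,e^{-bT}\le b .
\end{equation}
By Lemma~\ref{lem:cont}, there is $\theta_1>\kappa$ with $X_T(\theta_1)<\infty$ and $\sup_{u\le T}Z_u(\theta_1)<\infty$. Using continuity of $X_T$, and H\"older's inequality between $\kappa$ and $\theta_1$ together with~\eqref{eq:decay}, we can choose $\theta\in(\kappa,\kappa+1)$ so that
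\[
X_T(\theta)\le2B\qquad\text{and}\qquad Z_u(\theta)\le2e^{-bu}\quad\text{for }u\le T .
\]
From now on all quantities are evaluated at this $\theta$.

Suppose that $t>T$ and $X_t\le4B$. For $u\le t$, repeated use of~\eqref{eq:mult} and the first condition in~\eqref{eq:choice} give
\[
Z_u\le2\,(8B)^{\lfloor u/T\rfloor}e^{-bu}\le2e^{-bu/2}.
\]
Then~\eqref{eq:ricc} and the second condition in~\eqref{eq:choice} give
\[
X_t\le2B+2e^{\kappa+1}(4B)^2\int_T^\infty4e^{-bu}\,\mathrm{d}u\le3B .
\]
So $t\mapsto X_t$ takes no value in $(3B,4B]$ for $t\ge T$. It is continuous and $X_T\le2B$, hence $X_t\le3B$ for all $t\ge T$. Letting $t\to\infty$, we find that $\sum_{k\ge1}e^{\theta k}q_k<\infty$. As $\theta>\kappa$, this contradicts the definition of $\kappa$. So~\eqref{eq:contra} is false, which proves the lemma and completes the proof of Theorem~\ref{thm:slow}.
\end{proof}

\end{document}
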